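\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{url}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\lcm}{lcm}

\evensidemargin \oddsidemargin
\parskip=\medskipamount

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\title[Counting $p$-practical numbers]{An asymptotic formula for the count of $p$-practical numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent An integer $n$ is $p$-practical if every degree up to $n$ occurs among the divisors of $x^n-1$ in $\F_p[x]$. Under the Generalized Riemann Hypothesis, Thompson bounded the number of such $n\le X$ by $O(X\sqrt{\log\log X/\log X})$, and she conjectured that the ratio of this count to $X/\log X$ tends to a limit. We prove her conjecture under the same hypothesis, with an explicit constant and a relative error of $O(\log\log X/\log X)$. Without any hypothesis, we show that the limit exists in $(0,\infty]$, determine exactly when it is finite, and bound the count with a saving of a power of $\log X$.
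\end{abstract}

\maketitle

\section{Introduction and statement of results}

How often does $x^n-1$ have divisors of all degrees from $1$ to $n$? In $\Z[x]$, the integers $n$ with this property are called \textit{$\varphi$-practical}. Thompson \cite{T1} showed that their count up to $X$ has order $X/\log X$, and Pollack and Thompson \cite{PT} obtained the same order over every number field. Building on Weingartner's asymptotic formula for the practical numbers \cite{W2}, Pomerance, Thompson and Weingartner \cite{PTW} then proved that
\begin{equation}\label{ptw}
\#\{n\le X: n \text{ is $\varphi$-practical}\}\sim C_\varphi\frac{X}{\log X}
\end{equation}
for a constant $C_\varphi>0$.

Less is known over finite fields. Fix a prime $p$, call $n$ \textit{$p$-practical} if the same property holds in $\F_p[x]$, and let $F_p(X)$ count the $p$-practical $n\le X$. These include the $\varphi$-practical numbers, so $F_p(X)\gg X/\log X$. Assuming the Generalized Riemann Hypothesis (GRH), Thompson \cite{T2} proved that
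\begin{equation}\label{old}
F_p(X)\ll X\sqrt{\frac{\log\log X}{\log X}}.
\end{equation}
To our knowledge, this bound has not been improved. Her computations show the ratio $F_p(X)/\frac{X}{\log X}$ changing little with $X$. At $X=10^7$ it is about $1.66$, $1.74$ and $1.97$ for $p=2$, $3$ and $5$. This led her to the following conjecture.

\begin{conjecture}[Thompson]\label{conj}
For every prime $p$, the ratio $F_p(X)/\frac{X}{\log X}$ tends to a limit as $X\to\infty$.
\end{conjecture}

For a $p$-practical number $m$, let $\cQ(m)$ be the set of primes $q$ for which $mq$ is also $p$-practical. This set is finite, and it is described explicitly in \eqref{Qdef}. With $\gamma$ denoting Euler's constant, put
\begin{equation}\label{Cp}
C_p=\frac1{1-e^{-\gamma}}\sum_{m}\frac1m\Biggl(\sum_{q\in\cQ(m)}\frac{\log q}{q-1}-\log m\Biggr)\prod_{q\in\cQ(m)}\Bigl(1-\frac1q\Bigr),
\end{equation}
where $m$ runs over the $p$-practical numbers. Our main result proves Conjecture \ref{conj} under the hypothesis used for \eqref{old}.

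\begin{theorem}\label{main}
Let $p$ be a prime, and assume the GRH. Then $0<C_p<\infty$, and for $X\ge3$,
$$F_p(X)=\frac{C_pX}{\log X}\left(1+O\left(\frac{\log\log X}{\log X}\right)\right).$$
\end{theorem}

The GRH is needed for the Kummer fields $\mathbb Q(e^{2\pi i/k},p^{1/k})$. It enters only through an estimate of Kurlberg and Pomerance for the index $i_p(q)$ of the subgroup generated by $p$ in $(\Z/q\Z)^\times$. The next theorem, which is unconditional, identifies exactly what must be known about this index.

\begin{theorem}\label{limit}
For every prime $p$, the ratio $F_p(X)/\frac{X}{\log X}$ tends to $C_p\in(0,\infty]$ as $X\to\infty$. The limit is finite if and only if
\begin{equation}\label{criterion}
\sum_{q\ne p}\frac{\log i_p(q)}{q\log q}<\infty.
\end{equation}
\end{theorem}

We are not able to prove \eqref{criterion} unconditionally. It implies that, for each $\varepsilon>0$, the primes $q$ modulo which $p$ has order below $q^{1-\varepsilon}$ have a finite reciprocal sum. Erd\H os \cite{E} conjectured that such primes have density $0$, but this is open for every $\varepsilon<1/2$ (see \cite{EM}). Thus any unconditional proof that the limit is finite would settle a form of Erd\H os's conjecture. We can nevertheless give upper bounds without the GRH. The stronger one uses the Dickman law for shifted primes: for fixed $1\le u\le2$,
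\begin{equation}\label{dickman}
\#\{q\le Y: P(q-1)\le Y^{1/u}\}\sim(1-\log u)\pi(Y)\qquad(Y\to\infty),
\end{equation}
where $P(n)$ is the largest prime factor of $n$.

\begin{theorem}\label{uncond}
For every prime $p$, we have $F_p(X)\ll X/(\log X)^{0.419}$. Given \eqref{dickman}, we have $F_p(X)\ll X/(\log X)^{0.54}$.
\end{theorem}

The relation \eqref{dickman} is a special case of the unconditional main theorem of a recent preprint of OpenAI \cite{OA}, whose proof we have not checked. With that theorem, the second bound improves on \eqref{old} and also removes the GRH from it. Nothing else in this paper depends on \cite{OA}.

Our method also applies to the integers that are $p$-practical for all $p$, whose count was shown in \cite{T3} to have order $X/\log X$.

\begin{corollary}\label{lambda}
Unconditionally, the number of $n\le X$ that are $p$-practical for every prime $p$ is $C_\lambda X/\log X+O(X/\log^2X)$, for a constant $C_\lambda>0$.
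\end{corollary}

The proofs start from an exact criterion for $n$ to be $p$-practical (Lemma \ref{key}), analogous to that of Stewart \cite{St} and Sierpi\'nski \cite{Si} for practical numbers. We then use Weingartner's framework. The functional equation and its solution by convolution come from \cite{W1,W2}, the Dirichlet series identity and the shape of \eqref{Cp} come from \cite{W4}, and the exponents in Theorem \ref{uncond} are roots of an equation from \cite{W3}. His theorems do not apply directly, since $\cQ(m)$ is not an initial segment of the primes and may contain primes exponentially large in $m$. We control these extra primes by extracting a Gronwall inequality from the Dirichlet series identity.

We use the following notation. The letter $q$ always denotes a prime, and $v_q(n)$ is the exponent of $q$ in $n$. As in \cite{T2}, $\ell_p^*(n)$ is the order of $p$ modulo the largest divisor of $n$ coprime to $p$. Thus $i_p(q)=(q-1)/\ell_p^*(q)$, which we take as a definition when $q=p$. Let $\cP_y$ be the set of primes up to $y$. For $Y>0$ and a finite set $\cS$ of primes, let $\Phi(Y,\cS)$ count the positive integers up to $Y$ with no prime factor in $\cS$, and put
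$$V(\cS)=\prod_{q\in\cS}\Bigl(1-\frac1q\Bigr),\qquad R(Y,\cS)=\Phi(Y,\cS)-\one_{Y\ge1}-YV(\cS).$$
We write $\omega(u)$ for Buchstab's function, with $\omega(u)=0$ for $u<1$. Finally, with $X\ge e$ understood, we set
$$I(s)=\int_0^s\frac{1-e^{-t}}t\,dt,\qquad \kappa(t)=\min\Bigl\{1,\frac{\log t}{\log X}\Bigr\}^3\quad(t\ge1).$$
Implied constants may depend on $p$.

\section{Preliminary lemmas}

We collect here the facts about orders and sieves that we need. The first restates the definition of a $p$-practical number in terms of
$$S_n(t)=\sum_{d\mid n,\ \ell_p^*(d)\le t}\varphi(d).$$

\begin{lemma}\label{degrees}
An integer $n$ is $p$-practical if and only if $S_n(t)\ge t$ for all integers $1\le t\le n$.
\end{lemma}

\begin{proof}
Over $\F_p$, every irreducible factor of the $d$th cyclotomic polynomial has degree $\ell_p^*(d)$. So if $e_1\le e_2\le\cdots$ are the degrees of the irreducible factors of $x^n-1$, listed with multiplicity, then $S_n(t)$ is the sum of those $e_j$ that are at most $t$. The condition is therefore necessary. If it holds, then $e_j-1\le S_n(e_j-1)\le e_1+\dots+e_{j-1}$ for each $j$. By induction, the subsums of $e_1,\dots,e_j$ include all integers from $0$ to $e_1+\dots+e_j$.
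\end{proof}

The next lemma is a standard observation (cf. \cite{H}).

\begin{lemma}\label{small}
For $y\ge2$, we have $\sum_{\ell_p^*(q)\le y}\log q\ll y^2$. Moreover,
$$\sum_{\substack{q>y^2\\ \ell_p^*(q)\le y}}\frac{\log q}q\ll1,\qquad
\sum_{\substack{q>y\\ \ell_p^*(q)\le y}}\frac1q\ll1,\qquad
\sum_{\ell_p^*(q)\le y}\frac{\log^3q}q\ll\log^3y,$$
and
\begin{equation}\label{sparse}
\sum_{\ell_p^*(q)\le q^{1/3}}\frac{\log^3q}{q}\ll1.
\end{equation}
\end{lemma}

\begin{proof}
The primes with $\ell_p^*(q)\le y$ divide $p\prod_{k\le y}(p^k-1)$, which gives the first bound. That bound handles the primes $q>y^2$ in the next three sums, and Mertens' estimates handle the rest. It also shows that the primes in $(Q,2Q]$ contribute $O(Q^{-1/3}\log^22Q)$ to \eqref{sparse}.
\end{proof}

Our only use of the GRH is through \cite[Theorem 6]{KP}. It is stated there for $M\le\log Y$, and the remaining range follows by monotonicity.

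\begin{lemma}[Kurlberg, Pomerance]\label{kp}
(GRH) For $Y\ge3$ and $M\ge1$,
$$\#\{q\le Y: i_p(q)\ge M\}\ll\frac{Y}{M\log Y}+\frac{Y\log\log Y}{\log^2Y}.$$
\end{lemma}

We need a crude sieve estimate for general sets of primes, and a sharper one for $\cP_y$.

\begin{lemma}\label{sieve}
Let $X\ge e$, $k\ge1$, $2\le y\le Z$ and $\cP_y\subseteq\cS\subseteq\cP_Z$. Then
$$R(X/k,\cS)\ll\frac{X\kappa(kZ)}{k\log y}.$$
\end{lemma}

\begin{proof}
Put $Y=X/k$. The quantity $\Phi(Y,\cS)-\one_{Y\ge1}$ vanishes if $Y\le y$, and it is $O(Y/\log y)$ otherwise, by Brun's sieve. Since $V(\cS)\ll1/\log y$, this suffices when $X\le(kZ)^{20}$. In the remaining case, $Y\ge\max\{X^{1/2},Z^{20}\}$. The fundamental lemma of the sieve \cite[Chapter 6]{FI}, with level $Y^{1/2}$, gives
$$R(Y,\cS)\ll YV(\cS)\exp\Bigl(-\frac{\log Y}{2\log Z}\Bigr)+Y^{1/2},$$
and both terms are acceptable.
\end{proof}

Parts (a) and (b) of the following lemma are \cite[Lemmas 2.1 and 2.2]{W2}. Part (c) is \cite[Theorem 1 and Corollary 5]{W1}, as used in the proof of \cite[Theorem 1.3]{W2}. In the notation of those papers, $D(z)=d(e^z-1)$. We write $(f*g)(z)=\int_0^zf(u)g(z-u)\,du$.

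\begin{lemma}[Tenenbaum, Weingartner]\label{wein}
\ 
\begin{enumerate}
\item[(a)] For $u\ge0$, both $|\omega(u)-e^{-\gamma}|$ and $|\omega'(u)|$ are at most $1/\Gamma(u+1)$, the derivative being taken from the right.
\item[(b)] For $Y\ge1$, $y\ge2$ and $u=\log Y/\log y$,
$$\Phi(Y,\cP_y)=e^\gamma\omega(u)YV(\cP_y)+O\Bigl(\frac y{\log y}+\frac{Ye^{-u/3}}{\log^2y}\Bigr).$$
\item[(c)] Let $\Omega(z)=\omega(e^z-1)$, and let $D$ be the solution of $D+D*\Omega=1$ on $[0,\infty)$. With $c_0=1/(1-e^{-\gamma})$, we have
$$D(z)=c_0e^{-z}+O(e^{-3z}),\qquad D'(z)=-c_0e^{-z}+O(e^{-3z}).$$
\end{enumerate}
\end{lemma}

\section{Key lemma}

In this section we write $\ell=\ell_p^*$. The condition in Lemma \ref{degrees} involves all divisors of $n$. We show that only the prime powers matter. Put
\begin{equation}\label{nt}
n_t=\lcm\{q^j: q^j\mid n,\ \ell(q^j)\le t\},
\end{equation}
the empty least common multiple being $1$.

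\begin{lemma}\label{key}
An integer $n$ is $p$-practical if and only if $n_t\ge t$ for all integers $1\le t\le n$. If $m$ is $p$-practical, then the set of primes $q$ for which $mq$ is $p$-practical is
\begin{equation}\label{Qdef}
\cQ(m)=\{q:\ell(q^{v_q(m)+1})\le m+1\}.
\end{equation}
\end{lemma}

For $q\nmid m$, the sufficiency of $\ell(q)\le m+1$ is in \cite[Section 6]{T3}. Repeated primes are more delicate. For example, the numbers $1,3,15,45$ are $2$-practical, although neither $9$ nor $5$ is. We therefore use a stronger induction hypothesis. Call $m$ \textit{good} if, for each integer $1\le t\le m$, either $S_m(t)>t$, or the divisors $d$ of $m$ with $\ell(d)\le t$ are exactly the divisors of $t$. In the second case $t\mid m$ and $S_m(t)=t$. Good numbers are $p$-practical by Lemma \ref{degrees}, and $1$ is good.

\begin{lemma}\label{good}
If $m$ is good and $\ell(q^{v_q(m)+1})\le m+1$, then $mq$ is good.
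\end{lemma}

\begin{proof}
Put $n=mq$, $v=v_q(m)$ and $h=\ell(q^{v+1})$, and let $1\le t\le n$. If $t\le m$, then $S_n(t)\ge S_m(t)\ge t$. When $S_n(t)=t$, the two sums run over the same divisors, which are those of $t$. If $t\ge\ell(n)$, then all divisors of $n$ are counted in $S_n(t)$, and the required alternative is clear. So we assume that $m<t<\ell(n)$, and we show that $S_n(t)>t$.

\textit{Case 1: $v=0$.} Let $u=\lfloor t/h\rfloor$. Since $h\le t<\ell(n)\le hm$, we have $1\le u<m$. If $d\mid m$ and $\ell(d)\le u$, then $\ell(dq)\le hu\le t$. Hence
$$S_n(t)\ge m+(q-1)S_m(u)\ge(h-1)+hu\ge t.$$
Suppose that equality holds throughout. Then $h=m+1=q-1$ and $S_m(u)=u$, and no $d\mid m$ with $\ell(d)>u$ satisfies $\ell(dq)\le t$. The prime $q=m+2$ is odd, so $m$ is odd and $h$ is even. As $m$ is good, $u$ divides $m$, so $u+1$ is even. Also $S_m(u+1)>S_m(u)$, so some $d\mid m$ has $\ell(d)=u+1$. But then
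$$\ell(dq)=\lcm(u+1,h)\le\tfrac12(u+1)h\le uh\le t,$$
a contradiction.

\textit{Case 2: $v\ge1$.} The ratio $h/\ell(q^v)$ is $1$ or $q$, and it must be $q$ because $\ell(n)>m\ge\ell(m)$. Let $u=\lfloor t/q\rfloor$. Since $h\le t<n$, we have $\ell(q^v)\le u<m$. To each $d\mid m$, attach the set $\{dq\}$ if $q\mid d$ and the set $\{d,dq\}$ if $q\nmid d$. These sets partition the divisors of $n$, and the sum of $\varphi$ over the set attached to $d$ is $q\varphi(d)$. The whole set is counted in $S_n(t)$ if $\ell(d)\le u$, since then $\ell(dq)\le q\ell(d)\le t$. It is also counted if $d\mid m/q$, since then $\ell(dq)\le m<t$.

Thus $S_n(t)\ge qS'$, where $S'$ is the sum of $\varphi(d)$ over the $d\mid m$ that satisfy at least one of these two conditions. We have $S'\ge S_m(u)\ge u$. If $S'=u$, then all these $d$ divide $u$, because $m$ is good. They include $q^v$ and $m/q$, whose least common multiple is $m>u$. This is impossible, so $S_n(t)\ge q(u+1)>t$.
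\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Every $d\mid n$ with $\ell(d)\le t$ divides $n_t$, so $S_n(t)\le n_t$ and the condition is necessary. Conversely, suppose that it holds, and let $m$ be the largest good divisor of $n$. If $m<n$, then $n_{m+1}>m$, so $n_{m+1}\nmid m$. Hence some prime $q$ has $mq\mid n$ and $\ell(q^{v_q(m)+1})\le m+1$. By Lemma \ref{good}, this contradicts the choice of $m$. So $n$ is good, and therefore $p$-practical.

In particular, every $p$-practical $m$ is good, so $mq$ is $p$-practical for $q$ in the set \eqref{Qdef}. For any other $q$, we have $(mq)_{m+1}=m$, so $mq$ is not $p$-practical.
\end{proof}

\section{Counting lemmas}

It will be useful to vary the order function. Call an integer-valued function $\ell$ on the prime powers \textit{admissible} if
$$\ell_p^*(q^j)\le\ell(q^j)\le\varphi(q^j)\quad\text{and}\quad\ell(q^j)\le\ell(q^{j+1})\qquad(j\ge1).$$
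For such an $\ell$, define $n_t$ and $\cQ(m)$ by \eqref{nt} and \eqref{Qdef}. Let $\cB$ be the set of $n$ with $n_t\ge t$ for all integers $1\le t\le n$, and let $B(X)$ be its counting function. By Lemma \ref{key}, $B=F_p$ when $\ell=\ell_p^*$. From now on, $m$ always runs over $\cB$. The estimates in this section are uniform in $\ell$.

The set $\cB$ contains every $\varphi$-practical $n$. Indeed, each $t\le n$ is then a sum of $\varphi(d)$ over distinct $d\mid n$, and all of these $d$ divide $n_t$.

We set
\begin{gather*}
\cE(m)=\{q>m+2:\ell(q)\le m+1\},\qquad \cQ^*(m)=\cP_{m+2}\cup\cE(m),\\
\nu(m)=\frac{V(\cQ(m))}m,\qquad \delta(m)=\sum_{q\in\cE(m)}\frac{\log q}q,\qquad w(q)=\frac{\log(2q/\ell(q))}{q\log q}.
\end{gather*}
Thus $\cQ^*(m)=\{q:\ell(q)\le m+1\}$. The \textit{truncation of $\ell$ at $Z$} is the admissible function that agrees with $\ell$ on powers of primes $q\le Z$ and with $\varphi$ on the other prime powers. Truncation replaces $\cB$ by a subset with the same elements in $[1,Z]$, and it replaces $\cE(m)$ by $\cE(m)\cap\cP_Z$. It also makes $\sum_qw(q)$ converge.

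\begin{lemma}\label{decomp}
\ 
\begin{enumerate}
\item[(a)] Each positive integer is uniquely of the form $mr$, where $m\in\cB$ and $r$ has no prime factor in $\cQ(m)$.
\item[(b)] Either $\cQ(m)=\cQ^*(m)$, or $\cQ(m)=\cQ^*(m)\setminus\{q_m\}$ with $q_m=P(m)$. The number of pairs $(m,j)$ with $m$ of the second kind, $j\ge1$ and $mq_m^j\le X$ is $O(X^{3/4})$.
\item[(c)] We have $\nu(m)\asymp1/(m\log2m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $n$, let $s+1$ be the least positive integer $t$ with $n_t<t$. Then $s\ge1$ and $s\le n_s\le n_{s+1}\le s$. So $s=n_s$ divides $n$, and $s_t=n_t\ge t$ for $t\le s$, whence $s\in\cB$. Since $n_{s+1}=s$, no prime in $\cQ(s)$ divides $n/s$. Conversely, if $n=mr$ is as stated, then $n_t\ge m_t\ge t$ for $t\le m$, while $n_{m+1}\mid m$. Hence $m=s$.

(b) Clearly $\cQ(m)\subseteq\cQ^*(m)$. If $q$ lies in the difference, then $v=v_q(m)\ge1$ and $q^v(q-1)\ge\ell(q^{v+1})>m$. So $m=m'q^v$ with $m'<q$, and $q=P(m)$. If also $mq^j\le X$, then $m'\le X^{1/3}$, $q\le\sqrt{X/m'}$ and $v,j\ll\log2X$. This leaves $O(X^{2/3}\log^22X)$ choices.

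(c) This follows from (b), Mertens' theorem and the bound $\sum_{q\in\cE(m)}1/q\ll1$ of Lemma \ref{small}.
\end{proof}

We use part (a) in two ways. The first is through Dirichlet series, as in \cite{W4}. Define
$$f_m(\sigma)=m^{-\sigma}\prod_{q\in\cQ(m)}\frac{1-q^{-1-\sigma}}{1-q^{-1}},\qquad\psi(s)=1-e^{I(s)-s}.$$
For $s\ge0$, the function $\psi$ is increasing and $\psi(s)\asymp\min\{1,s^2\}$.

\begin{lemma}\label{dirichlet}
For $0<\sigma\le1$, we have $\sum_m\nu(m)f_m(\sigma)=\sum_m\nu(m)=1$ and
\begin{equation}\label{fm}
f_m(\sigma)=1-\psi(\sigma\log m)+O\bigl(\sigma(1+\delta(m))\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Summing $(mr)^{-1-\sigma}$ in Lemma \ref{decomp}(a) and dividing by $\zeta(1+\sigma)$ gives $\sum_m\nu(m)f_m(\sigma)=1$. The factor of $f_m(\sigma)$ at $q$ is $1+(1-q^{-\sigma})/(q-1)$, and $1-q^{-\sigma}\le\min\{1,\sigma\log q\}$. Therefore
\begin{equation}\label{logf}
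\log f_m(\sigma)=-\sigma\log m+\sum_{q\in\cQ(m)}\frac{1-q^{-\sigma}}q+O(\sigma).
\end{equation}
The function $\xi(t)=(1-t^{-\sigma})/\log t$, with $\xi(1)=\sigma$, is positive and decreasing on $[1,\infty)$. Partial summation from $\sum_{q\le t}(\log q)/q=\log t+O(1)$ thus gives
\begin{equation}\label{mertens}
\sum_{q\le y}\frac{1-q^{-\sigma}}q=I(\sigma\log y)+O(\sigma)\qquad(y\ge1).
\end{equation}
Any single prime contributes $O(\sigma)$ to the sum in \eqref{logf}, and $\cE(m)$ contributes $O(\min\{1,\sigma\delta(m)\})$. With $s=\sigma\log m$, we obtain
$$\log f_m(\sigma)=I(s)-s+O\bigl(\min\{1,\sigma(1+\delta(m))\}\bigr).$$
Since $I(s)\le s$, this proves \eqref{fm} and shows that $f_m(\sigma)\ll1$. Now let $\sigma\to0$. Fatou's lemma gives $\sum_m\nu(m)\le1$, and dominated convergence then gives equality.
\end{proof}

The second use of Lemma \ref{decomp}(a) is a functional equation, as in \cite{W2}. Let $N(X)$ be the number of pairs $(m,q)$ with $q\in\cE(m)$ and $mq\le X$, and put
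$$T(q)=\sum_{m:\ q\in\cE(m)}\nu(m)=\sum_{\ell(q)-1\le m<q-2}\nu(m).$$
Note that $T(q)\le1$, by Lemma \ref{dirichlet}.

\begin{lemma}\label{functional}
For $X\ge e$, we have
\begin{equation}\label{crude}
B(X)\ll X\sum_m\nu(m)\kappa(2m)
\end{equation}
and
\begin{multline}\label{fine}
B(X)=-\sum_mR(X/m,\cP_{m+2})\\
+O\Bigl(\frac X{\log^3X}+N(X)+X\sum_q\frac{\kappa(q)T(q)}q\Bigr).
\end{multline}
\end{lemma}

\begin{proof}
Lemma \ref{decomp}(a) gives $\lfloor X\rfloor=\sum_m\Phi(X/m,\cQ(m))$. As $\sum_m\nu(m)=1$, this says that
\begin{equation}\label{exact}
B(X)=-\sum_mR(X/m,\cQ(m))+O(1).
\end{equation}
For $q\in\cE(m)$, let $\cS_q$ be the set of primes in $\cQ^*(m)$ below $q$. Buchstab's identity, applied to both $\Phi$ and $V$, yields
\begin{equation}\label{buchstab}
R(Y,\cQ^*(m))=R(Y,\cP_{m+2})-\sum_{q\in\cE(m)}\bigl(\one_{q\le Y}+R(Y/q,\cS_q)\bigr).
\end{equation}
Take $Y=X/k$ with $k\ge m$. By Lemma \ref{sieve},
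\begin{equation}\label{oneprime}
R(Y/q,\cS_q)\ll\frac{X(\kappa(k)+\kappa(q))}{kq\log2m}.
\end{equation}
Lemma \ref{small} gives $\sum_{q\in\cE(m)}1/q\ll1$ and $\sum_{q\in\cE(m)}\kappa(q)/q\ll\kappa(2m)$. The number of $q\in\cE(m)$ with $q\le Y$ is $O(X/(k\log2m))$ by Chebyshev's bound, which we use when $k>X^{1/4}$. When $k\le X^{1/4}$, this number is $O(m^2)=O(X^{3/4}/k)$ by Lemma \ref{small}. Applying Lemma \ref{sieve} to $R(Y,\cP_{m+2})$ as well, we find that
\begin{equation}\label{Rstar}
R(X/k,\cQ^*(m))\ll\frac{X\kappa(2k)}{k\log2m}\qquad(k\ge m).
\end{equation}

If $\cQ(m)\ne\cQ^*(m)$, then sorting integers by the power of $q_m$ dividing them gives
$$R(Y,\cQ(m))=R(Y,\cQ^*(m))+\sum_{j\ge1}\bigl(\one_{q_m^j\le Y}+R(Y/q_m^j,\cQ^*(m))\bigr).$$
By Lemma \ref{decomp}(b), the sum of $(\log2k)^3/k$ over all pairs $(m,j)$, with $k=mq_m^j$, is $O(1)$. So by \eqref{Rstar}, we may replace $\cQ(m)$ by $\cQ^*(m)$ in \eqref{exact} at a cost of $O(X^{3/4}+X/\log^3X)$. Now \eqref{crude} follows from \eqref{Rstar} with $k=m$, the term $m=1$ absorbing this cost. Likewise, \eqref{fine} follows from \eqref{buchstab} and \eqref{oneprime} with $k=m$.
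\end{proof}

Combining the last two lemmas gives an upper bound for $B(X)$.

\begin{lemma}\label{upper}
There is a constant $c=c(p)$ such that, for $X\ge1$,
$$B(X)\le\frac{cX}{\log2X}\prod_{q\le X}(1+cw(q)).$$
\end{lemma}

\begin{proof}
Let $H(Y)=\sup_{1\le X\le Y}B(X)(\log2X)/X$. Suppose that $\ell(q)>q^{1/3}$. The integers $m$ in the sum $T(q)$ lie in $O(\log(2q/\ell(q)))$ dyadic intervals, each of which contributes $O(H(q-1)/\log^2q)$. Thus
\begin{equation}\label{Tq}
\frac{\log q}q\,T(q)\ll H(q-1)w(q)\qquad(\ell(q)>q^{1/3}).
\end{equation}

Let $X\ge e$ and $\sigma=1/\log X$. Then $\kappa(2m)\ll\psi(\sigma\log m)+\sigma$, so \eqref{crude} and Lemma \ref{dirichlet} give
$$\frac{B(X)\log X}X\ll1+\sum_m\nu(m)\delta(m)=1+\sum_q\frac{\log q}q\,T(q).$$
We apply this inequality and \eqref{Tq} to the truncation of $\ell$ at $X$. This leaves $B$ unchanged on $[1,X]$ and makes $T(q)=0$ for $q>X$. The primes with $\ell(q)\le q^{1/3}$ contribute $O(1)$, by \eqref{sparse}. Hence, for a suitable $c$ and all $X\ge1$,
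$$H(X)\le c+c\sum_{q\le X}w(q)H(q-1).$$
The lemma follows by induction on $\pi(X)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{limit}}

One more lemma is needed for both theorems. For admissible $\ell$, put
$$E(y)=\sum_{\substack{q>y\\ \ell(q)\le y+1}}\frac1q,\qquad \Delta(m)=\sum_{q\in\cQ(m)}\frac{\log q}{q-1}-\log m.$$
By Mertens' estimate and Lemma \ref{decomp}(b), we have $\Delta(m)=\delta(m)+O(1)$, uniformly in $\ell$.

\begin{lemma}\label{asymp}
Let $\ell$ be admissible, with $\sum_qw(q)<\infty$. Then $B(X)\sim CX/\log X$, where
$$C=\frac1{1-e^{-\gamma}}\sum_m\nu(m)\Delta(m)\in(0,\infty).$$
Suppose further that, for some $b\in\{0,1\}$ and all $y\ge3$,
\begin{equation}\label{hyp}
\sum_{y<q\le2y}w(q)\ll\frac{(\log\log y)^b}{\log^2y},\qquad E(y)\ll\frac{(\log\log y)^b}{\log y}.
\end{equation}
Then the relative error in this formula is $O((\log\log X)^b/\log X)$.
\end{lemma}

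\begin{proof}
Here the implied constants may depend on $\ell$. Write $L=\log X\ge1$. By Lemma \ref{upper}, $B(t)\ll t/\log2t$ for $t\ge1$, which we use throughout.

\textit{Step 1: the error terms in \eqref{fine}.} Each pair counted by $N(X)$ has $m<\sqrt X$. There are $O(X/L^2)$ pairs with $q\le\sqrt X$, and $O(X^{3/4})$ with $m\le X^{1/4}$, by Lemma \ref{small}. In the other pairs, $\sqrt X<q\le X^{3/4}$ and $\ell(q)\le\sqrt X+1$, and each such $q$ occurs at most $B(X/q)\ll X/(qL)$ times. Using \eqref{Tq} and \eqref{sparse} for the sum over $q$, we see that the error in \eqref{fine} is $O(\eta(X)X/L)$, where
$$\eta(X)=\frac1L+E(\sqrt X)+\sum_qw(q)\min\Bigl\{\frac L{\log q},\frac{\log^2q}{L^2}\Bigr\}.$$
We claim that
\begin{equation}\label{eta}
\lim_{X\to\infty}\eta(X)=0,\qquad\int_e^\infty\frac{\eta(X)}{X\log X}\,dX<\infty.
\end{equation}
This is clear for the first term of $\eta$, and for the third it follows from $\sum_qw(q)<\infty$. For the second, fix $\varepsilon>0$. A prime $q>y^{1+\varepsilon}$ counted in $E(y)$ has $1/q\ll_\varepsilon w(q)$, while the primes in $(y,y^{1+\varepsilon}]$ contribute at most $\varepsilon+o(1)$. So $E(y)\to0$. Also, a prime $q$ is counted in $E(y)$ only when $\ell(q)-1\le y<q$. Its contribution to $\int_{\sqrt e}^\infty E(y)\,dy/(y\log y)$ is therefore $O(w(q))$ if $\ell(q)>q^{1/3}$, and $O((\log q)/q)$ in any case. By \eqref{sparse}, the claim follows.

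\textit{Step 2: the main term in \eqref{fine}.} Put $u=\log(X/m)/\log(m+2)$, and note that $\min\{1,e^{-u/3}\}\ll\kappa(2m)$. If $u<1$, then $R(X/m,\cP_{m+2})=-XV(\cP_{m+2})/m$. If $u\ge1$, we use Lemma \ref{wein}(b). In either case, Mertens' theorem and Lemma \ref{wein}(a) give
$$-R(X/m,\cP_{m+2})=\frac{X(e^{-\gamma}-\omega(u))}{m\log(m+2)}+O\Bigl(\frac{X\kappa(2m)}{m\log^22m}+\frac{m\one_{m\le\sqrt X}}{\log2m}\Bigr).$$
Summed over $m\in\cB$, these errors are $O(X/L^2)$, as are the terms with $m\le2$. For $m\ge3$, Lemma \ref{wein}(a) lets us replace $\log(m+2)$ by $\log m$, both in the denominator and in $u$, within the same error. The only exception is when this moves $u$ across the jump of $\omega$ at $1$. That requires $m=\lfloor\sqrt X\rfloor$, and it costs $O(\sqrt X)$. So the main term in \eqref{fine} is
$$X\sum_{m\ge3}\frac{\Psi(\log m)}m+O\Bigl(\frac X{L^2}\Bigr),\qquad\text{where}\quad\Psi(\tau)=\frac{e^{-\gamma}-\omega(L/\tau-1)}\tau.$$
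We have $\Psi(1)\ll L^{-3}$. The function $\Psi$ has a jump of size $2/L$ at $\tau=L/2$, and elsewhere $\Psi'(\tau)\ll\tau^{-2}\min\{1,\tau/L\}^3$. Hence $\int_1^\infty\tau^{-1}|d\Psi(\tau)|\ll L^{-2}$, and partial summation gives
$$\sum_{m\ge3}\frac{\Psi(\log m)}m=\int_e^\infty\frac{B(t)}{t^2}\Psi(\log t)\,dt+O(L^{-2}).$$

\textit{Step 3: the convolution equation.} Put $z=\log L$, $g(z)=B(X)/X$ and $\alpha=e^{-\gamma}\int_0^\infty g(u)\,du$. Steps 1 and 2 show that, for $z\ge0$,
$$g+g*\Omega=\alpha+\varrho,\qquad\text{where }\varrho(z)=e^{-z}r(z)\text{ and }r(z)\ll\eta(X).$$
Differentiating the equation for $D$ gives $D'+D'*\Omega=-\Omega$. On convolving our equation with $D'$, we get $-g*\Omega=\alpha(D-1)+D'*\varrho$. Thus $g=\alpha D+\varrho+D'*\varrho$, and by Lemma \ref{wein}(c),
\begin{multline*}
e^zg(z)=c_0\alpha-c_0\int_0^zr(u)\,du+r(z)\\
+O\Bigl(e^{-2z}+\int_0^ze^{-2(z-u)}|r(u)|\,du\Bigr).
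\end{multline*}
By \eqref{eta}, $r$ is integrable and tends to $0$. So $e^zg(z)=B(X)L/X$ tends to the finite limit $C=c_0(\alpha-\int_0^\infty r(u)\,du)$. Since $\cB$ contains the $\varphi$-practical numbers, $C>0$ by \eqref{ptw}. If \eqref{hyp} holds, then summing over dyadic ranges of $q$ gives $r(z)\ll(1+z)^be^{-z}$. The last display then yields $e^zg(z)=C+O((1+z)^be^{-z})$, as required.

\textit{Step 4: the value of $C$.} By Lemma \ref{dirichlet},
\begin{equation}\label{twosides}
\sum_m\nu(m)\frac{f_m(\sigma)-1+\psi(\sigma\log m)}\sigma=\frac1\sigma\sum_m\nu(m)\psi(\sigma\log m).
\end{equation}
Let $\sigma\to0$. The fraction on the left tends to $f_m'(0)=\Delta(m)$, and it is $O(1+\delta(m))$ by \eqref{fm}. Since $\sum_m\nu(m)\delta(m)<\infty$ by \eqref{Tq} and \eqref{sparse}, the left side tends to $\sum_m\nu(m)\Delta(m)$.

For the right side, let $U(t)=\sum_{m>e^t}\nu(m)$. As $E(m)\to0$, we have $V(\cQ^*(m))\sim e^{-\gamma}/\log m$. Replacing $\cQ(m)$ by $\cQ^*(m)$ changes $U(t)$ by $O(e^{-t/4})$, by Lemma \ref{decomp}(b). So partial summation gives $U(t)\sim e^{-\gamma}C/t$, and $U(t)\ll1/t$ for all $t>0$. The right side of \eqref{twosides} equals $\int_0^\infty\sigma^{-1}U(s/\sigma)\psi'(s)\,ds$, which by dominated convergence tends to
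$$e^{-\gamma}C\int_0^\infty\frac{\psi'(s)}s\,ds=e^{-\gamma}C\int_0^\infty\frac{\psi(s)}{s^2}\,ds.$$
Finally, $\psi(s)/s^2$ is the derivative of $(e^{I(s)}-1)/s$, and $I(s)=\log s+\gamma+o(1)$ as $s\to\infty$. The last integral is therefore $e^\gamma-1$, which gives the stated value of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\ell=\ell_p^*$. It suffices to verify \eqref{hyp} with $b=1$, since its first part implies that $\sum_qw(q)<\infty$. We have $2q/\ell(q)\le4i_p(q)$. Summing Lemma \ref{kp} over $M=e^j$ with $0\le j\le\log2y$, we get
$$\sum_{q\le2y}\log(4i_p(q))\ll\frac{y\log\log y}{\log y},$$
which gives the first part of \eqref{hyp}. By Lemma \ref{small}, the primes $q>(y+1)^2$ contribute $O(1/\log y)$ to $E(y)$. The others lie in intervals $(2^jy,2^{j+1}y]$ with $0\le j\ll\log y$, and those in the $j$th interval have $i_p(q)\ge2^{j-1}$. By Lemma \ref{kp}, this interval contributes
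$$\ll\frac1{2^j\log y}+\frac{\log\log y}{\log^2y}.$$
Summing over $j$ gives the second part of \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
For $\ell=\ell_p^*$, we have $w(q)=(\log i_p(q)+O(1))/(q\log q)$. So \eqref{criterion} is equivalent to $\sum_qw(q)<\infty$, and when it holds, Lemma \ref{asymp} applies.

For the other case we need a lower bound. Let $\ell$ be any admissible function, and let $q$ be a large prime with $q\ge8\ell(q)$. Then $\ell(q)\ge\log q/\log p$ is also large. The range $\ell(q)<m\le q/2$ contains $\gg\log(2q/\ell(q))$ disjoint intervals $(t,2t]$. By \eqref{ptw}, each has $\gg t/\log t$ members of $\cB$, and so contributes $\gg1/\log^2q$ to $T(q)$. Thus $T(q)(\log q)/q\gg w(q)$. The sum of $w(q)$ over the remaining primes is $O(1)$. Therefore
\begin{equation}\label{lower}
\sum_m\nu(m)\Delta(m)=\sum_q\frac{\log q}q\,T(q)+O(1)\ge c_1\sum_qw(q)-c_2,
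\end{equation}
where $c_1,c_2>0$ depend only on $p$.

Now let $\ell=\ell_p^*$, and suppose that $\sum_qw(q)$ diverges. Then $C_p=\infty$ by \eqref{lower}. Applying Lemma \ref{asymp} and \eqref{lower} to the truncation of $\ell$ at $Z$, we obtain
$$\liminf_{X\to\infty}\frac{F_p(X)\log X}X\ge c_0\Bigl(c_1\sum_{q\le Z}w(q)-c_2\Bigr).$$
Letting $Z\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lambda}]
Let $\ell$ be Carmichael's function $\lambda$, which is admissible for every $p$. For each $n$, there is a prime $p$ with $\ell_p^*(d)=\lambda(d)$ for all $d\mid n$ \cite[Section 3]{T3}. So by Lemma \ref{key}, $\cB$ is the set of integers that are $p$-practical for all $p$. Since $\lambda(q)=q-1$, the bounds \eqref{hyp} hold with $b=0$.
\end{proof}

\section{Proof of Theorem \ref{uncond}}

For $a\ge1$, define
$$G_a(\beta)=\frac{e^{-\gamma}(a+1)^\beta}a-\beta-\beta\int_1^\infty(\omega(t)-e^{-\gamma})(at+1)^{\beta-1}\,dt.$$
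Weingartner \cite[Theorem 3 and Table 1]{W3} showed that $G_a$ has a unique zero $\beta_a$ in $(0,1]$, which he denotes by $\lambda_a$, and that $\beta_2=0.4191\ldots$ and $\beta_{1.7}=0.5122\ldots$. As $G_a(0)>0$, we have $G_a(\beta)>0$ for $0<\beta<\beta_a$. We first express $G_a$ in a form suited to Lemma \ref{dirichlet}.

\begin{lemma}\label{mellin}
For $a\ge1$ and $0<\beta<1$,
$$J_a(\beta):=\int_0^\infty\frac{1-e^{I(as)-s}}{s^{1+\beta}}\,ds=\frac{e^\gamma a\,\Gamma(1-\beta)}\beta\,G_a(\beta).$$
\end{lemma}

\begin{proof}
The Laplace transform of Buchstab's function satisfies $1+\int_1^\infty\omega(t)e^{-st}\,dt=e^{I(s)-\gamma}/s$ for $s>0$ \cite[Chapter III.6]{Ten}. Hence
$$e^{I(as)-s}=e^{-(a+1)s}+e^\gamma as\Bigl(e^{-s}+\int_1^\infty(\omega(t)-e^{-\gamma})e^{-(at+1)s}\,dt\Bigr).$$
Now integrate term by term, using, for $k>0$,
\[\int_0^\infty\frac{1-e^{-ks}}{s^{1+\beta}}\,ds=\frac{\Gamma(1-\beta)k^\beta}\beta,\qquad\int_0^\infty\frac{e^{-ks}}{s^\beta}\,ds=\Gamma(1-\beta)k^{\beta-1}.\qedhere\]
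\end{proof}

\begin{lemma}\label{exponent}
Let $a\ge1$, and suppose that
\begin{equation}\label{ahyp}
\sum_{\ell_p^*(q)\le y}\frac{\log q}q\le(a+o(1))\log y\qquad(y\to\infty).
\end{equation}
Then $F_p(X)\ll X/(\log X)^\beta$ for each fixed $\beta$ with $0<\beta<\beta_a$.
\end{lemma}

\begin{proof}
By Lemma \ref{mellin} and continuity, we can fix $b>a$ with $J_b(\beta)>0$. Let $\ell$ be the truncation of $\ell_p^*$ at $X$. All implied constants below are independent of $X$. By \eqref{ahyp},
$$\sum_{q\in\cQ(m)}\frac{\log q}q\le b\log m+O(1).$$
Let $0<\sigma\le1$ and $y=m^b$. Since $\xi(t)=(1-t^{-\sigma})/\log t$ is decreasing, every prime $q$ satisfies
$$(\one_{q\in\cQ(m)}-\one_{q\le y})(\xi(q)-\xi(y))\le0.$$
Multiply by $(\log q)/q$ and sum over $q$. Using $0<\xi(y)\le\sigma$ and \eqref{mertens}, we get
$$\sum_{q\in\cQ(m)}\frac{1-q^{-\sigma}}q\le I(b\sigma\log m)+O(\sigma).$$
As $e^{I(bs)-s}$ is bounded for $s\ge0$, it follows from \eqref{logf} that
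$$f_m(\sigma)\le e^{I(b\sigma\log m)-\sigma\log m}+O(\sigma).$$
By Lemma \ref{dirichlet}, there is thus a constant $c_3$ such that
$$\sum_m\nu(m)\bigl(1-e^{I(b\sigma\log m)-\sigma\log m}\bigr)\le c_3\min\{1,\sigma\}$$
for all $\sigma>0$, the range $\sigma>1$ being trivial.

We integrate this against $\sigma^{-1-\beta}\,d\sigma$. Because $\ell$ is a truncation, Lemma \ref{upper} shows that $\sum_m\nu(m)(\log m)^\beta$ is finite, so Fubini's theorem applies. The result is
$$J_b(\beta)\sum_m\nu(m)(\log m)^\beta\le\frac{c_3}{\beta(1-\beta)}.$$
Since $\kappa(2m)\le(\log2m/\log X)^\beta$ and $F_p(X)=B(X)$, the lemma now follows from \eqref{crude}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncond}]
By Lemma \ref{small}, the primes $q>y^2$ contribute $O(1)$ to the sum in \eqref{ahyp}. So \eqref{ahyp} holds with $a=2$, which proves the first bound.

For the second, we look more closely at the primes with $y<q\le y^2$ and $\ell_p^*(q)\le y$. If $P(q-1)>y$, then $\ell_p^*(q)$ divides $(q-1)/P(q-1)$, so $\ell_p^*(q)<q/y$. By Lemma \ref{small}, such primes in $(Q,2Q]$ contribute $O(Q/y^2)$ to the sum in \eqref{ahyp}, and hence $O(1)$ in total. To the primes with $P(q-1)\le y$ we apply \eqref{dickman}, which is uniform for $1\le u\le2$ by monotonicity. By partial summation, they contribute at most
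$$\Bigl(\int_1^2(1-\log u)\,du+o(1)\Bigr)\log y=(2-2\log2+o(1))\log y.$$
Adding the primes $q\le y$, we obtain \eqref{ahyp} with $a=3-2\log2=1.6137\ldots$.

Taking $a=1.7$ and using Weingartner's table already gives the exponent $0.512$. For $a=1.614$ and $\beta=0.54$, the first term of $G_a(\beta)$ exceeds $0.584$, and numerical integration gives about $0.076$ for the integral. Thus $G_a(\beta)>0.584-0.54\cdot1.08>0$. By Lemma \ref{mellin}, $J_b(0.54)>0$ for some $b>a$, which is all that the proof of Lemma \ref{exponent} requires of $\beta$. The second bound follows.
\end{proof}

\end{document}
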